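\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{palatino}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\RRR{{\mathrm R}}
\def\CCC{{\mathrm C}}
\def\Ric{{\mathrm{Ric}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\title{Three--Dimensional Locally Conformally Flat Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete three--dimensional Ricci flow of bounded geometry which stays locally conformally flat is rotationally symmetric, up to covering, if it becomes singular in finite time or has nonnegative sectional curvature. This applies to ancient flows, with no noncollapsing assumption, and to all flows on closed manifolds which are not aspherical.
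\end{abstract}

\maketitle

\section{Introduction}

Let $(M^3,g(t))$, for $t\in[0,T)$, be a Ricci flow on a connected manifold,
$$
\partial_t g=-2\,\Ric\,.
$$
We always assume that the metrics are complete, that the curvature is bounded on $M\times[0,T']$ for every $T'<T$, and that $T\in(0,\infty]$ is maximal among such flows.

We call a simply connected three--manifold \emph{rotationally symmetric} if $\mathrm{SO}(3)$ acts on it isometrically, with two--spheres as principal orbits. It is then $\SS^3$, $\RR^3$ or $\SS^2\times\RR$, with a metric $dr^2+h(r)^2g_{\SS^2}$. Such metrics are locally conformally flat, and their symmetry is preserved by the flow. We study the converse: must a Ricci flow which remains locally conformally flat be symmetric?

In dimension $n\geq4$ this question is well understood. Catino and Mantegazza~\cite{CM} deduced from the evolution of the Weyl tensor that, along a locally conformally flat flow, the Ricci tensor has an eigenvalue of multiplicity at least $n-1$. Catino, Mantegazza and Mazzieri~\cite{CMM} then proved that locally conformally flat ancient flows are rotationally symmetric. In dimension three the Weyl tensor vanishes and this method gives nothing. The evolution of its substitute, the Cotton tensor, was computed by Mantegazza, Mongodi and Rimoldi~\cite{MMR}. It leads to a differential condition on the Ricci tensor instead of an algebraic one, and this condition does not force two eigenvalues to coincide.

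To our knowledge the three--dimensional problem has remained open, apart from two classes of flows. The first is that of gradient solitons, treated by Cao and Chen~\cite{CC} and by Catino, Mantegazza, Mazzieri and Rimoldi~\cite{CMMR}. Recent results under weaker conformal hypotheses, such as~\cite{CX,LY}, also concern gradient solitons. The second is that of noncollapsed ancient flows, which are rotationally symmetric with no conformal hypothesis~\cite{BK,Br,BDS}. Collapsed ancient flows need not be, as the flying wings of Lai~\cite{Lai} show.

\bigskip

We denote by $\RRR$ the scalar curvature and by
$$
S=\Ric-\tfrac14\RRR\,g\,,\qquad \CCC_{abc}=\nabla_cS_{ab}-\nabla_bS_{ac}
$$
the Schouten and Cotton tensors. Symmetric two--tensors are identified with endomorphisms. Such a tensor $A$ is \emph{Codazzi} if $\nabla A$ is totally symmetric. Thus $g$ is locally conformally flat exactly when $S$ is Codazzi. In dimension three the $(0,3)$--tensor $\CCC$ is conformally invariant. Moreover, if $e_i,e_j$ are orthonormal eigenvectors of $S$ with eigenvalues $\lambda_i,\lambda_j$, their plane has sectional curvature $\lambda_i+\lambda_j$.

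\medskip

Our result is the following.

\begin{teo}\label{main}
Let $(M^3,g(t))$, $t\in[0,T)$, be a Ricci flow whose Cotton tensor vanishes on a nonempty open subset of $M\times(0,T)$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $T<\infty$ and $g(0)$ has positive injectivity radius;
\item[(ii)] $g(0)$ has nonnegative sectional curvature.
\end{enumerate}
Then the universal cover of $(M,g(t))$ is rotationally symmetric for every $t\in[0,T)$, under an action independent of $t$.
\end{teo}

\begin{cor}\label{coro}
The universal cover is rotationally symmetric in each of the following three--dimensional cases.
\begin{enumerate}
\item[(i)] A locally conformally flat Ricci flow on a closed manifold which is not aspherical.
\item[(ii)] A complete locally conformally flat ancient Ricci flow, with bounded curvature on compact time intervals.
\item[(iii)] A complete locally conformally flat Ricci soliton with bounded curvature, not assumed to be gradient, which is shrinking, steady, or expanding with nonnegative sectional curvature. The cover is then a gradient soliton.
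\end{enumerate}
\end{cor}

\begin{rem}
The proof resembles in part that of~\cite{CMMR}, whose theorem we apply to the soliton limits in case (ii). There, the vanishing of the Cotton tensor and the quasi--Einstein equation show that the level sets of the potential are orthogonal to a Ricci eigenvector, then that they are umbilic, and finally that the metric is a warped product. A general flow has no potential. We obtain one from the equation $\partial_t\CCC=0$, which yields a closed one--form along an eigendirection. Each level set of its primitive carries a holomorphic quadratic differential, so Hopf's argument~\cite{Hopf} applies to the level sets which are spheres. Such spheres are then found in a blow--up of the flow.

The closed forms are the analogues of those of Cartan~\cite{Cartan} and Hertrich--Jeromin~\cite{HJ} on conformally flat hypersurfaces of $\RR^4$, and Lemma~\ref{codazzi}(a) below is their computation. Lemma~\ref{codazzi}(b) is the standard analysis of Codazzi tensors with two eigenvalues, see~\cite{Der}.
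\end{rem}

\begin{rem}
Theorem~\ref{main} does not cover immortal flows with some negative curvature, for instance on closed hyperbolic manifolds, nor incomplete flows. We do not know whether these must be locally warped products.
\end{rem}

\section{Proof of Theorem~\ref{main}}

By a theorem of Kotschwar~\cite{Kot}, a complete Ricci flow with bounded curvature is, in suitable local coordinates, real analytic in space and time for $t>0$. Hence $\CCC$ vanishes on all of $M\times(0,T)$. The hypotheses pass to the universal cover. If some $g(t)$ has constant curvature, then so do the later metrics, by uniqueness~\cite{CZ2}, and the earlier ones, by analyticity. In that case (i) and (ii) exclude hyperbolic space and the theorem holds.

\medskip

{\em We therefore assume that $M$ is simply connected, that $\CCC\equiv0$, and that no $g(t)$ has constant curvature.}

\medskip

For a symmetric two--tensor $A$ we set
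$$
Q(A)=(\tr A)\,A-A^2-\tfrac14\big((\tr A)^2-|A|^2\big)\,g\,.
$$
Since $Q(A+cg)=Q(A)+cA+\frac12c^2g$, the property that both $A$ and $Q(A)$ are Codazzi is preserved if we multiply $A$ by a constant or add a constant multiple of $g$. Where $A$ has three distinct eigenvalues $\lambda_i$, with orthonormal eigenframe $e_i$ and dual coframe $e^i$, we define, up to sign,
\begin{equation}\label{theta}
\theta^i=\big|(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)\big|^{1/2}\,e^i\,,\qquad\{i,j,k\}=\{1,2,3\}\,.
\end{equation}
There is no summation over repeated indices in what follows.

\begin{lemma}\label{codazzi}
Let $A$ be a Codazzi tensor on a Riemannian three--manifold.
\begin{enumerate}
\item[(a)] On an open set where $A$ has three distinct eigenvalues, $Q(A)$ is Codazzi if and only if $\theta^1,\theta^2,\theta^3$ are closed.
\item[(b)] On an open set where $A=\mu g+(\nu-\mu)\,e\otimes e$, with $|e|=1$ and $\mu\neq\nu$, the form $(\nu-\mu)e$ is closed and $Q(A)$ is Codazzi. The leaves of $e^\perp$ are umbilic, and both $\mu$ and the mean curvature are constant on each leaf.
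\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T_{ijk}=\nabla_kA_{ij}$. This is symmetric, and
$$
e_k(\lambda_i)=T_{iik}\,,\qquad(\lambda_i-\lambda_j)\langle\nabla_{e_k}e_i,e_j\rangle=T_{ijk}\quad(i\neq j)\,.
$$
The eigenvalues of $Q=Q(A)$ are $q_1=\frac12(\lambda_1\lambda_2+\lambda_1\lambda_3-\lambda_2\lambda_3)$ and its permutations. As $q_1-q_2=\lambda_3(\lambda_1-\lambda_2)$, we have $\nabla_kQ_{12}=\lambda_3T_{12k}$, and similarly for the other pairs of indices. Therefore
$$
\nabla_3Q_{12}-\nabla_2Q_{13}=(\lambda_3-\lambda_2)T_{123}\,,\qquad\nabla_1Q_{22}-\nabla_2Q_{12}=\tfrac12G_1\,,
$$
where
$$
G_1=(\lambda_2-\lambda_3)T_{111}+(\lambda_1-\lambda_3)T_{122}+(\lambda_2-\lambda_1)T_{133}\,.
$$
Exchanging $2$ and $3$ only changes the sign of $G_1$. Defining $G_2,G_3$ cyclically, we see that $Q$ is Codazzi if and only if $T_{123}=G_1=G_2=G_3=0$.

On the other hand, writing $\theta^3=\rho\,e^3$, we compute
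\begin{eqnarray*}
d\theta^3(e_1,e_2)&=&\rho\,T_{123}\Big(\frac1{\lambda_3-\lambda_2}-\frac1{\lambda_3-\lambda_1}\Big)\,,\\
d\theta^3(e_1,e_3)&=&\rho\,\Big(\frac{T_{133}-T_{111}}{2(\lambda_3-\lambda_1)}+\frac{T_{133}-T_{122}}{2(\lambda_3-\lambda_2)}-\frac{T_{133}}{\lambda_3-\lambda_1}\Big)=\frac{\rho\,G_1}{2(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)}\,.
\end{eqnarray*}
The remaining components follow by permuting the indices, and (a) is proved.

\medskip

(b) For $X,Y\perp e$, the symmetry of $\nabla A$ gives
\begin{equation}\label{two}
X(\mu)=0\,,\qquad(\nu-\mu)\langle\nabla_Xe,Y\rangle=e(\mu)\langle X,Y\rangle\,,\qquad(\nu-\mu)\langle\nabla_ee,X\rangle=X(\nu)\,.
\end{equation}
These identities imply that $(\nu-\mu)e$ is closed, so locally it equals $dx$ for a function $x$. They also show that $\mu=\mu(x)$ and that the shape operator of the leaves is $\mu'(x)\,\mathrm{Id}$. Finally $Q(A)=\mu A-\frac12\mu^2g$, hence
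$$
\nabla_cQ_{ab}-\nabla_bQ_{ac}=(\nu-\mu)\,e_a\,(e_b\nabla_c\mu-e_c\nabla_b\mu)=0\,. \qedhere
$$
\end{proof}

\begin{lemma}\label{closed}
For every $t\in(0,T)$ the tensor $Q(S)$ is Codazzi. Suppose that on an open set the largest or the smallest eigenvalue $\nu$ of $S$ is simple, with unit eigenform $e$, and let $\lambda_1,\lambda_2$ be the other eigenvalues. Then the smooth form
$$
\theta=\big((\nu-\lambda_1)(\nu-\lambda_2)\big)^{1/2}\,e
$$
is closed.
\end{lemma}

\begin{proof}
Fix $t$ and write locally $g=v^{-2}\delta$, with $\delta$ flat. Let $D$ be the flat connection and $B=D^2v$. Then
\begin{equation}\label{conf}
S=\frac{B}{v}-\frac{|Dv|^2}{2v^2}\,\delta\,.
\end{equation}
Let $\CCC'_g$ be the linearization at $g$ of the map sending a metric to its Cotton tensor. By conformal invariance $\CCC'_g(h)=\CCC'_\delta(v^2h)$. The operator $\CCC'_\delta$ annihilates pointwise multiples of $\delta$. It also annihilates Hessians, which are Lie derivatives of $\delta$. Since $vB+dv\otimes dv=\frac12D^2(v^2)$, we get
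$$
0=\partial_t\CCC=-2\,\CCC'_g(\Ric)=-2\,\CCC'_\delta(vB)=2\,\CCC'_\delta(dv\otimes dv)\,.
$$
Now $\delta+\varepsilon\,dv\otimes dv$ is the metric induced on the graph of $\sqrt\varepsilon\,v$ in $\RR^4$. By the Gauss equation its Schouten tensor is $\varepsilon\,Q(B)+O(\varepsilon^2)$, where $Q(B)$ is computed with $\delta$. Thus both $B$ and $Q(B)$ are Codazzi for $\delta$.

By~\eqref{conf}, the differences of the eigenvalues of $S$ with respect to $g$ are $v$ times those of $B$ with respect to $\delta$. The two orthonormal eigencoframes differ by the factor $v^{-1}$. Hence the pairs $(g,S)$ and $(\delta,B)$ define the same forms~\eqref{theta}. Applying Lemma~\ref{codazzi}(a) twice, we find that where $S$ has three distinct eigenvalues these forms are closed and $Q(S)$ is Codazzi.

On open sets where $S$ has exactly two eigenvalues, both claims follow from Lemma~\ref{codazzi}(b). On open sets where it has only one, $S$ is parallel. The union of these three kinds of open sets is dense, and we conclude by continuity.
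\end{proof}

\begin{lemma}\label{hopf}
In the setting of Lemma~\ref{closed}, let $\Sigma$ be an embedded two--sphere on which $\theta$ restricts to zero. Then $\lambda_1=\lambda_2$ on $\Sigma$.
\end{lemma}

\begin{proof}
With the appropriate sign,
$$
\gamma=\pm(\nu g-S)|_\Sigma=|\nu-\lambda_1|\,(e^1)^2+|\nu-\lambda_2|\,(e^2)^2
$$
is a smooth Riemannian metric on $\Sigma$. Consider the $\gamma$--trace--free tensor
$$
q=(\lambda_1-\lambda_2)\big(|\nu-\lambda_1|\,(e^1)^2-|\nu-\lambda_2|\,(e^2)^2\big)\,.
$$
It does not depend on the labelling of $\lambda_1,\lambda_2$. It is continuous, and it vanishes exactly where $\lambda_1=\lambda_2$.

Near a point where $q\neq0$ the three eigenvalues are distinct, so $\theta^1=dx_1$ and $\theta^2=dx_2$ for some functions $x_1,x_2$. On $\Sigma$ we then have
$$
dx_1^2+dx_2^2=|\lambda_1-\lambda_2|\,\gamma\,,\qquad q=\pm(dx_1^2-dx_2^2)\,.
$$
Therefore $z=x_1\pm ix_2$ is a holomorphic coordinate for $\gamma$, and $q=\pm\mathrm{Re}(dz^2)$. So the $(2,0)$--part of $q$ is continuous on $\Sigma$ and holomorphic outside its zero set. By Rad\'o's theorem it is holomorphic everywhere. A holomorphic quadratic differential on a sphere is zero.
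\end{proof}

A double eigenvalue at a single time is not enough to give a warped product, but it is enough if it persists in time.

\begin{lemma}\label{warped}
Suppose that $S=\mu g+(\nu-\mu)\,e\otimes e$, with $|e|=1$ and $\mu\neq\nu$, on an open subset of $M\times(0,T)$. Then on this set each $g(t)$ is locally a warped product $dr^2+h(r)^2g_\Sigma$, whose fibers are the leaves of $e^\perp$ and have constant curvature.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a leaf, with shape operator $H\,\mathrm{Id}$. By Lemma~\ref{codazzi}(b), the functions $\mu$ and $H$ are constant on $\Sigma$, and $u=|\nu-\mu|^{-1}$ is the lapse function of the foliation. The curvature of every plane containing $e$ is $\mu+\nu$. So the Riccati equation for the shape operator reads
\begin{equation}\label{lapse}
\nabla_\Sigma^2u=-u\,\big(e(H)+H^2+\mu+\nu\big)\,g|_\Sigma\,.
\end{equation}

Set $\sigma=\tr S$. In dimension three the curvature tensor is determined by $S$. Hence the evolution of the Ricci tensor shows that, as an endomorphism, $\partial_tS-\Delta S$ is a polynomial in $S$ with scalar coefficients. Since $S$ is Codazzi, the same is true of
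$$
\Delta S-\nabla^2\sigma=3S^2-|S|^2\,\mathrm{Id}\,.
$$
Let $\Pi$ be the orthogonal projection onto $e^\perp$. Differentiating $S=\nu\,\mathrm{Id}+(\mu-\nu)\Pi$ in time and using $\Pi(\partial_t\Pi)\Pi=0$, we get $\Pi(\partial_tS)\Pi=(\partial_t\mu)\,\Pi$. It follows that the restriction of $\nabla^2\sigma$ to $e^\perp$ is a multiple of the metric. As $\Sigma$ is umbilic, so is $\nabla^2_\Sigma\sigma$.

Now $\sigma=3\mu\pm u^{-1}$, and on $\Sigma$
$$
\nabla_\Sigma^2(u^{-1})=-u^{-2}\,\nabla^2_\Sigma u+2u^{-3}\,du\otimes du\,.
$$
By~\eqref{lapse}, the tensor $du\otimes du$ is then a multiple of $g|_\Sigma$. This forces $du=0$ on $\Sigma$. Thus $\nu$ is constant on the leaves, and $\nabla_ee=0$ by~\eqref{two}. The leaves are therefore equidistant and umbilic with constant mean curvature, so the metric is a warped product. Their Gauss curvature $2\mu+H^2$ is constant on each of them.
\end{proof}

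We now look for spheres to which Lemma~\ref{hopf} applies. Let $Z=\SS^2\times[-1,1]$, with coordinate $s$ on the second factor. A \emph{band} is a smooth metric $g_0$ on $Z$, together with a smooth symmetric tensor $A_0$ which has at every point a double eigenvalue and a simple one, the simple eigendirection being orthogonal to the spheres $\{s=\mathrm{const}\}$.

We say that the flow \emph{approaches a band} if there are times $t_k\in(0,T)$, embeddings $\varphi_k:Z\to M$ and constants $\alpha_k,\beta_k>0$, $c_k\in\RR$ such that, uniformly on $Z$,
$$
\alpha_k\,\varphi_k^*g(t_k)\to g_0\,,\qquad\beta_k\,\varphi_k^*\big(S(t_k)-c_k\,g(t_k)\big)\to A_0\,.
$$

\begin{lemma}\label{band}
If the flow approaches a band, the conclusion of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
For large $k$, the tensor $S(t_k)$ has a simple extreme eigenvalue on $\varphi_k(Z)$. Since $Z$ is simply connected, the closed form $\theta$ of Lemma~\ref{closed} is globally defined and exact there. After multiplication by nonzero constants, the forms $\varphi_k^*\theta$ become differentials $dx_k$ which converge uniformly to $w\,ds$, with $w>0$. This limit is closed, so $w=w(s)$. Adding constants, we may assume that $x_k$ converges in $C^1$ to a function of $s$ with positive derivative.

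Hence, for a fixed large $k$, every level set of $x_k$ which meets $\{|s|\leq1/2\}$ is a graph over $\SS^2$. By continuity the same holds for the primitive of $\theta$ at all times close to $t_k$. By Lemma~\ref{hopf}, $S$ has a double eigenvalue on $\varphi_k(\{|s|<1/2\})$ at all these times. Lemma~\ref{warped} then shows that $(M,g(t_k))$ contains an open set isometric to $(I\times\SS^2,\,dr^2+h(r)^2g_{\SS^2})$, for some interval $I$.

On a simply connected real analytic Riemannian manifold, a Killing field defined on a connected open set extends uniquely to the whole manifold~\cite{Nom}. So the rotations of $\SS^2$ extend to an isometric action of $\mathrm{SO}(3)$ on the complete manifold $(M,g(t_k))$, and its principal orbits are two--spheres. These isometries preserve $g(t)$ for $t\geq t_k$, by uniqueness~\cite{CZ2}. They preserve it for $0<t<t_k$ by analyticity, and for $t=0$ by continuity.
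\end{proof}

It remains to show that the flow always approaches a band. The delicate case is that of a flow shrinking to a round point, because the limit metric has no preferred direction. For this case we need a fact about spherical harmonics.

\begin{lemma}\label{zonal}
Let $v\neq0$ be a real spherical harmonic of degree $d\geq2$ on the unit sphere $\SS^3$, and let $A=\nabla^2v+vg$. If $Q(A)$ is Codazzi, then $v$ is a function of the distance from a point.
\end{lemma}

\begin{proof}
Let $P$ be the homogeneous harmonic polynomial on $\RR^4$ which extends $v$. Then
$$
A=D^2P|_{T\SS^3}-(d-1)\,v\,g\,,\qquad\sigma=\tr A=-(d-1)(d+3)\,v\,,
$$
and $T=\nabla A$ is symmetric. We extend all tensors complex linearly.

Take any orthonormal basis $E_1,\dots,E_4$ of $\RR^4$. Set $\xi=E_1+iE_2$ and $\zeta=\frac12(E_3-iE_4)$, and consider the great circle
$$
c(s)=e^{is}\zeta+e^{-is}\bar\zeta\,,\qquad\eta=c'(s)\,.
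$$
The frame $\xi,\bar\xi,\eta$ is parallel along $c$. Subscripts will denote components in this frame, and a prime will denote $d/ds$. Since $g(\xi,\xi)=g(\xi,\eta)=0$, the Codazzi equation $(\nabla_\xi Q)(\eta,\xi)=(\nabla_\eta Q)(\xi,\xi)$ is
$$
\sigma_\xi A_{\xi\eta}-\sigma'A_{\xi\xi}+T(\xi,\eta,A\xi)-T(\xi,\xi,A\eta)=0\,.
$$
We substitute
$$
A\xi=A_{\xi\eta}\,\eta+\tfrac12A_{\xi\bar\xi}\,\xi+\tfrac12A_{\xi\xi}\,\bar\xi\,,\qquad A\eta=A_{\eta\eta}\,\eta+\tfrac12A_{\bar\xi\eta}\,\xi+\tfrac12A_{\xi\eta}\,\bar\xi\,.
$$
Using $T(\eta,\cdot,\cdot)=A'$ and the trace identity $T_{\xi\xi\bar\xi}=\sigma_\xi-A'_{\xi\eta}$, we obtain
\begin{equation}\label{trig}
\tfrac12\sigma_\xi A_{\xi\eta}+\tfrac32A_{\xi\eta}A'_{\xi\eta}-\sigma'A_{\xi\xi}+\tfrac12\big(A_{\xi\bar\xi}A_{\xi\xi}\big)'-A_{\eta\eta}A'_{\xi\xi}-\tfrac12A_{\bar\xi\eta}T_{\xi\xi\xi}=0\,.
\end{equation}

Every factor in~\eqref{trig} is a trigonometric polynomial in $s$. Let $p_j=(D_\xi^jP)(\zeta)$, so that $(D^j_\xi P)(c(s))=p_je^{i(d-j)s}$ up to lower frequencies. Along $c$ we have $A_{\xi\eta}=(D_\xi P)'$ and $A_{\eta\eta}=\sigma-A_{\xi\bar\xi}$, while $D_\xi D_{\bar\xi}P$ has degree $d-2$. Hence, up to lower frequencies,
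\begin{align*}
\sigma&=-(d-1)(d+3)\,p_0\,e^{ids}\,, & \sigma_\xi&=-(d-1)(d+3)\,p_1\,e^{i(d-1)s}\,,\\
A_{\xi\bar\xi}&=-2(d-1)\,p_0\,e^{ids}\,, & A_{\xi\eta}&=i(d-1)\,p_1\,e^{i(d-1)s}\,,\\
A_{\eta\eta}&=-(d-1)(d+1)\,p_0\,e^{ids}\,, & A_{\xi\xi}&=p_2\,e^{i(d-2)s}\,.
\end{align*}
The last term of~\eqref{trig} has frequencies at most $2d-4$, since $A_{\bar\xi\eta}=(D_{\bar\xi}P)'$ and $T_{\xi\xi\xi}=D^3_\xi P$. The coefficient of $e^{i(2d-2)s}$ in~\eqref{trig} is therefore
$$
-\tfrac i2(d-1)^2\big(d+3+3(d-1)\big)\,p_1^2+i(d-1)\big(d(d+3)-2(d-1)+(d+1)(d-2)\big)\,p_0p_2\,.
$$
It must vanish, and dividing by $2id(d-1)$ gives
\begin{equation}\label{hess}
d\,p_0p_2-(d-1)\,p_1^2=0\,.
\end{equation}

Let $\Lambda\subset\CC^4$ be a totally isotropic two--plane. Up to scaling, every Hermitian--orthogonal basis $\zeta,\xi$ of $\Lambda$ arises as above. By Euler's relations, the left side of~\eqref{hess} is a nonzero constant times the Hessian determinant at $\zeta$ of the binary form $P|_\Lambda$. This determinant therefore vanishes identically, and so $P|_\Lambda$ is the $d$--th power of a linear form, possibly zero.

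The projective quadric $\{x\cdot x=0\}$ is $\CC\mathbb P^1\times\CC\mathbb P^1$, and the planes $\Lambda$ are its two rulings. On it $P$ defines a form $F(z,w)$ of bidegree $(d,d)$. This form is not zero, because a nonzero harmonic polynomial is not divisible by $x\cdot x$. For generic $z$ the form $F(z,\cdot)$ has exactly one distinct root, and the same holds with $z$ and $w$ exchanged. Thus the product of the distinct irreducible factors of $F$ has bidegree $(1,1)$, and $F$ is its $d$--th power up to a constant. In other words,
$$
P\equiv(a\cdot x)^d\pmod{x\cdot x}\qquad\text{for some }a\in\CC^4\setminus\{0\}\,.
$$
As $P$ is real, $a$ and $\bar a$ define the same hyperplane section of the quadric. So $a$ is a complex multiple of a real vector $a_0$. A harmonic polynomial is determined by its class modulo $x\cdot x$, hence $P$ is invariant under the rotations fixing $a_0$.
\end{proof}

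\begin{lemma}\label{round}
If $M=\SS^3$ and some $g(t)$ has positive sectional curvature, then the flow approaches a band.
\end{lemma}

\begin{proof}
By Hamilton's theorem~\cite{H82}, the normalized flow $g(\tau)$ converges exponentially fast, in every $C^m$ norm, to a round metric $g_\infty$. We may take $g_\infty$ of curvature one. The trace--free Ricci endomorphism $E$ does not vanish identically at any time, by our standing assumption. It satisfies
$$
\partial_\tau E=\Delta E+\tfrac13(\RRR-2\bar\RRR)E-4\big(E^2-\tfrac13|E|^2\,\mathrm{Id}\big)=\Delta E-2E+F\,,\qquad|F|\leq Ce^{-\delta\tau}|E|\,,
$$
where $\bar\RRR$ is the average of $\RRR$ and $C,\delta>0$ are constants.

We extract the leading mode of $E$ by the logarithmic convexity method of Agmon and Nirenberg~\cite{AN}. With $L^2$ norms taken in $g(\tau)$, put
$$
I=\|E\|^2\,,\qquad J=\|\nabla E\|^2\,,\qquad n=J/I\,,\qquad W=\Delta E+nE\,.
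$$
Then $W$ is $L^2$--orthogonal to $E$, and $\|\Delta E\|^2=\|W\|^2+n^2I$. The time derivatives of the metric and of its connection are $O(e^{-\delta\tau})$. Hence
\begin{eqnarray*}
I'&=&-2J-4I+O(e^{-\delta\tau})\,I\,,\\
J'&=&-2\|W\|^2-2n^2I-4J-2\langle W,F\rangle_{L^2}+O(e^{-\delta\tau})\,(I+J)\,.
\end{eqnarray*}
With a larger constant $C$, these give
$$
n'\leq-\|W\|^2/I+Ce^{-\delta\tau}(n+1)\,.
$$
So $n$ is bounded and $\|W\|^2/I$ is integrable in time. Choose $\tau_k\to\infty$ along which $\|W\|^2/I\to0$ and $n$ converges to a number $\kappa$.

Let $\bar\sigma$ be the average of $\sigma=\tr S$, and consider at time $\tau_k$ the tensor
$$
A_k=\big(S-\tfrac13\bar\sigma g\big)/\|E\|\,.
$$
Its trace--free part $E/\|E\|$ is bounded in $H^2$, by elliptic estimates. So is its trace, by the Poincar\'e inequality and the Bianchi identity $d\sigma=\frac32\diver E$. A subsequence therefore converges to a tensor $A$, strongly in $H^1$ and uniformly.

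The trace--free part $A^\circ$ has unit norm and solves $\Delta A^\circ=-\kappa A^\circ$ on $(\SS^3,g_\infty)$. Thus $A^\circ$ is smooth, and so is $A$, because $d\tr A=\frac32\diver A^\circ$. The tensors $A_k$ and $Q(A_k)$ are Codazzi by Lemma~\ref{closed}. The second condition is bilinear in $A_k$ and $\nabla A_k$, so both conditions pass to the limit.

Every Codazzi tensor on $\SS^3$ has the form $A=\nabla^2v+vg$, see~\cite{Fer}. On $\SS^3$ we also have $\Delta(\nabla^2v)^\circ=\big(\nabla^2(\Delta v+6v)\big)^\circ$, and the kernel of $v\mapsto(\nabla^2v)^\circ$ consists of the harmonics of degrees $0$ and $1$. Hence $v$ is a nonzero spherical harmonic of some degree $d\geq2$, plus harmonics of degrees $0$ and $1$. The latter change $A$ only by a constant multiple of $g$, so Lemma~\ref{zonal} applies to the part of degree $d$. Calling this part $v(r)$, we get
$$
A^\circ=(v''-v'\cot r)\,\big(dr^2-\tfrac13g_\infty\big)\,.
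$$
Since $A^\circ\not\equiv0$, the coefficient does not vanish on some closed interval in $(0,\pi)$. Over this interval $(g_\infty,A)$ is a band.
\end{proof}

We can now conclude the proof of Theorem~\ref{main}, by showing that the hypothesis of Lemma~\ref{band} holds in both cases.

\medskip

\noindent Case (i). The curvature is unbounded as $t\to T$. By Perelman's noncollapsing theorem and the Hamilton--Ivey estimate, a sequence of rescalings at points of almost maximal curvature converges to an orientable $\kappa$--solution. See~\cite{P1,P2}, and~\cite[Section~26]{KL} for the noncollapsing theorem on noncompact manifolds.

If this $\kappa$--solution has constant curvature, it is compact and diffeomorphic to $M$. Then $M=\SS^3$, some $g(t)$ has positive curvature, and Lemma~\ref{round} applies. Otherwise its asymptotic soliton is the round cylinder $\SS^2\times\RR$ or a $\mathbb Z_2$--quotient of it, by~\cite[Section~11]{P1} and~\cite[Section~1]{P2}. A diagonal argument then gives rescaled time slices of our flow which converge smoothly, on embedded copies of $Z$, to a piece of the round cylinder. The Schouten tensor of the cylinder has eigenvalues $\frac12,\frac12,-\frac12$, so the flow approaches a band.

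\medskip

\noindent Case (ii). By Hamilton's strong maximum principle~\cite{H86}, a simply connected nonflat three--dimensional flow with nonnegative curvature either splits as the product of a positively curved surface and a line, or has positive sectional curvature for $t>0$. In the first case the surface has constant curvature, by Lemma~\ref{codazzi}(b). The flow is then the shrinking round cylinder, which contains a band.

Assume that the curvature is positive. If $M$ is compact, then $T<\infty$ and we are in case (i). If $M$ is noncompact, it is diffeomorphic to $\RR^3$ and its injectivity radius is at least $\pi/\sqrt{K}$, where $K$ is the supremum of the sectional curvature~\cite{GM}. If $T<\infty$, we restart the flow at a positive time and are again in case (i).

Let finally $T=\infty$. The function $t\RRR$ is nondecreasing in time by the Harnack inequality~\cite{H93a}, so $\limsup_{t\to\infty}t\sup_M\RRR>0$. By~\cite[Section~16]{H95}, a sequence of rescalings converges to a nonflat complete flow with nonnegative curvature, of one of two types. Either it is eternal and $\RRR$ attains its maximum in space and time, or it is defined for $t>0$ and $t\RRR$ attains its maximum in space and time.

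This limit is locally conformally flat and exists for all future times. The dichotomy above, applied to its universal cover, shows that it has positive curvature and is diffeomorphic to $\RR^3$. By the theorems of Hamilton~\cite{H93b} for the first type, and of Chen and Zhu~\cite{CZ1} for the second, it is a gradient soliton,
$$
\Ric+\nabla^2f=\lambda g\,,\qquad\lambda\leq0\,.
$$
The potential is strictly concave. It has a critical point where $\RRR$ is maximal, because $\nabla\RRR=2\,\Ric(\nabla f)$. Hence its regular level sets are spheres.

By~\cite[Theorem~1.1 and its proof]{CMMR}, near its regular points a locally conformally flat gradient soliton is a warped product, whose fibers are the level sets of $f$ and have constant curvature. Our limit is not Einstein, by Myers' theorem. So its radial and tangential Ricci eigenvalues differ on some regular level set, and a neighborhood of this level set is a band.
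\qed

\begin{proof}[Proof of Corollary~\ref{coro}]
On a closed three--manifold which is not aspherical, every Ricci flow becomes singular in finite time~\cite{CoM,P3}. This gives (i). Complete three--dimensional ancient flows have nonnegative sectional curvature~\cite{Chen}. So (ii) follows from Theorem~\ref{main}(ii), applied from an arbitrarily early initial time.

For (iii), let $\Ric+\frac12\mathcal L_Xg=\lambda g$. Since $\mathcal L_Xg$ is bounded, $X$ is complete. The soliton thus generates a self--similar flow, which is ancient if $\lambda\geq0$. In all the listed cases the curvature is nonnegative and Theorem~\ref{main}(ii) applies. On the universal cover, the average of $X$ over $\mathrm{SO}(3)$ solves the same equation. This average is radial, hence it is a gradient.
\end{proof}

\begin{rem}
By Corollary~\ref{coro}(i), a closed three--manifold which is not aspherical carries a locally conformally flat Ricci flow only if it is covered by $\SS^3$ or by $\SS^2\times\RR$. For instance, the connected sum of two copies of $\SS^1\times\SS^2$ has many locally conformally flat metrics, and the Ricci flow preserves this property for none of them on any time interval.
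\end{rem}

Lemmas~\ref{codazzi}--\ref{warped} are local, and they hold for every locally conformally flat flow. Apart from analyticity, the global hypotheses serve only to produce a spherical leaf. For an immortal flow with negative curvature one expects leaves of other topological types. These can carry nonzero holomorphic quadratic differentials, so that case will need a further argument.

\end{document}
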